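\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\vp}{\varepsilon}
\newcommand{\aop}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{W^{1,p}(\Omega)}
\newcommand{\Hc}{\mathcal H^1_\infty}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Neumann problems with supercritical convection]{Neumann problems for nonlinear elliptic equations with supercritical convection and measure data}
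\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Neumann problems modelled on $-\Delta_pu-\diw(\mathbf c(x)|u|^{p-2}u)=\mu$ in a Lipschitz domain of $\R^N$, where $1<p\le N$ and $\mu$ is a finite measure of total mass zero. For $L^1$ data, renormalized solutions were known to exist when $\mathbf c$ has the scaling invariant summability $N/(p-1)$. We lower this exponent to $\max\{p,N-1\}/(p-1)$, endpoint included, with no condition on the size or the divergence of $\mathbf c$. The solutions satisfy the renormalized equation, and they conserve the flux across almost every level set of every Lipschitz function. The exponent is optimal for such solutions. We also find the sharp Hardy-type bound under which the usual decay of the truncated energy survives.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the solvability of Neumann problems modelled on
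\begin{equation}\label{pb0}
\begin{cases}
-\Delta_pu-\diw(\mathbf c(x)|u|^{p-2}u)=f&\text{in }\Om,\\
(|\D u|^{p-2}\D u+\mathbf c(x)|u|^{p-2}u)\cdot\underline n=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a bounded Lipschitz domain with outer normal $\underline n$, $1<p\le N$, and $f$ is an integrable function, or a finite measure, of total mass zero. We ask how singular the field $\mathbf c$ may be.

Betta, Guib\'e and Mercaldo \cite[Theorem 4.1]{BGM} proved that, for $f\in L^1(\Om)$, such problems have a renormalized solution with null median if $|\mathbf c|\in L^{N/(p-1)}(\Om)$. For $p=N$ they need a strictly larger exponent. The linear Neumann problem is studied in \cite{DV}. Neumann problems with general measures and no convection are treated in \cite{DKM}.

The exponent $N/(p-1)$ is dictated by scaling, and it also governs the Dirichlet problem. There, Lorentz coefficients and measure data are considered in \cite{GM}, and Marcinkiewicz coefficients subject to a size condition in \cite{Bu,FGMZ}. Below the critical exponent, Boccardo \cite{Bo} constructed entropy solutions of the linear Dirichlet problem for $\mathbf c\in L^2$; see also \cite{BO}. Entropy solutions are defined by an inequality. The usual passage from that inequality to the renormalized equation uses the decay of the energy at high levels, which is lost in this range.

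Our main result, Theorem \ref{main}, gives a renormalized solution with null median for every finite measure of total mass zero on $\overline\Om$, as soon as
\begin{equation}\label{exp}
|\mathbf c|\in L^{q_*}(\Om),\qquad q_*=\frac{\max\{p,N-1\}}{p-1}.
\end{equation}
For $p\ge N-1$, and so for every $p$ in the plane, $q_*=p'$. This is the summability needed just to write the renormalized equation. For $p>N-1$ the principal part is as general as in \cite{BGM}; for $p\le N-1$ we require the standard Leray--Lions growth.

The renormalized equation does not see the set where $u$ is infinite. In \cite{BGM} sources on that set are excluded by the decay of the truncated energy, condition \eqref{decay} below. That condition cannot be kept beyond the critical exponent (Example \ref{hardyex}). In its place we prove an energy inequality for the total flux, together with the conservation law in integral form: the flux is integrable on almost every level set of every Lipschitz function, and it balances the enclosed datum. We call such solutions conservative. For them \eqref{exp} is optimal, since for $p<N-1$ they may fail to exist when $|\mathbf c|$ is only in weak $L^{q_*}$. We do not decide whether, below $q_*$, a renormalized solution that is not conservative always exists.

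There are two difficulties. The flux has no global $L^1$ bound, and the energy of the truncations may concentrate. Both are handled by a local estimate, proved in Section 3, which bounds the flux outside a family of balls whose radii have small sum. Its proof combines Moser's test functions for supersolutions \cite{Mo} with a covering argument in the spirit of \cite{CP}. Most spheres miss these balls, and this confines the concentration to a set of zero capacity. Cut-off functions adapted to good spheres are a known device in regularity theory; see \cite{BS} and, for divergence-free drifts, \cite{AD}. The approximation scheme, the use of the median and the logarithmic estimate are taken from \cite{BGM}.

The existence theorem is proved in Section 4. In Section 5 we show that \eqref{decay} holds under a Hardy-type bound with a sharp constant; that result contains \cite[Theorem 4.1]{BGM} in its full generality. Section 6 gives the counterexample.

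\section{Assumptions and definitions}

Let $\Om\subset\R^N$, $N\ge2$, be bounded, open, connected and Lipschitz, and let $1<p\le N$. We consider
\begin{equation}\label{pb}
\begin{cases}
-\diw(\aop(x,u,\D u)+\Phi(x,u))=\mu|_\Om&\text{in }\Om,\\
(\aop(x,u,\D u)+\Phi(x,u))\cdot\underline n=\mu|_{\partial\Om}&\text{on }\partial\Om.
\end{cases}
\end{equation}
The Carath\'eodory functions $\aop$ and $\Phi$ satisfy, for a.e.\ $x$ and all $s,\xi,\xi'$ and $k>0$,
\begin{gather}
\aop(x,s,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad\alpha>0,\label{ell}\\
(\aop(x,s,\xi)-\aop(x,s,\xi'))\cdot(\xi-\xi')\ge0,\label{mon}\\
|\aop(x,s,\xi)|\le\Lambda_k|\xi|^{p-1}+d_k(x)\quad\text{if }|s|\le k,\qquad d_k\in L^{p'}(\Om),\label{gr}\\
|\Phi(x,s)|\le c(x)(1+|s|)^{p-1},\qquad c\in L^{p'}(\Om).\label{grphi}
\end{gather}
The datum $\mu$ is a finite signed Borel measure on $\overline\Om$ with
\begin{equation}\label{comp}
\mu(\overline\Om)=0.
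\end{equation}
When $p\le N-1$, the main theorem also assumes that, for some $d\in L^{p'}(\Om)$,
\begin{equation}\label{extra}
c\in L^{\frac{N-1}{p-1}}(\Om),\qquad|\aop(x,s,\xi)|\le\Lambda_0(|\xi|^{p-1}+|s|^{p-1})+d(x).
\end{equation}

We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $h_M(s)=\min\{1,(2-|s|/M)^+\}$. For a ball $B$, $tB$ is the concentric dilate and $v_B$ is the mean of $v$ on $B$. The content $\Hc(E)$ is the infimum of $\sum\rho_i$ over all coverings of $E$ by balls of radii $\rho_i$. If $\varphi$ is $1$-Lipschitz, then $\varphi(E)\subset\R$ has outer measure at most $2\Hc(E)$.

The median is $\med(u)=\sup\{t:|\{u>t\}|>|\Om|/2\}$. Since $\Om$ is connected, a function whose truncations lie in $\W$ has null median if and only if both $\{u>0\}$ and $\{u<0\}$ have measure at most $|\Om|/2$.

A set is \emph{polar} if its $W^{1,p}(\R^N)$-capacity is zero. As in \cite{DMOP}, we write $\mu=\mu_0+\mu_s$, where $\mu_0$ vanishes on polar sets and $\mu_s$ is carried by a polar Borel set. We use three standard facts (see \cite{Z}).
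\begin{itemize}
\item[(F1)] A function in $W^{1,p}(\R^N)$ has Lebesgue points outside a polar set. A strongly convergent sequence has a subsequence whose Lebesgue values converge outside a polar set. By extension, functions in $\W$ have such values on $\overline\Om$, and these are used in integrals against $\mu_0$.
\item[(F2)] If $\lambda\ge0$ is a finite measure, then $r^{p-N}\lambda(\overline B(x,r))\to0$ as $r\to0$, for $x$ outside a polar set.
\item[(F3)] If a finite measure $\nu\ge0$ is carried by a polar set, there are Lipschitz functions $0\le\zeta_i\le1$ with $\int\zeta_i\,d\nu\to0$ which converge to $1$ in $\W$ and pointwise outside a polar set.
\end{itemize}

For a Lipschitz function $\varphi:\R^N\to\R$ and a vector field $F$ on $\Om$, put
\[
[F]_\varphi(t)=\int_{\Om\cap\{\varphi=t\}}F\cdot\frac{\D\varphi}{|\D\varphi|}\,d\mathcal H^{N-1}.
\]
By the coarea formula, changing $F$ on a null set affects only a null set of $t$. If $|F||\D\varphi|\in L^1(\Om)$ and $g$ is a bounded Borel function, then
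\begin{equation}\label{coarea}
\int_\R g(t)[F]_\varphi(t)\,dt=\int_\Om g(\varphi)F\cdot\D\varphi\,dx.
\end{equation}

\begin{definition}\label{def}
Let $u$ be measurable and finite a.e., with $T_k(u)\in\W$ for all $k>0$. Define $\D u=\D T_k(u)$ on $\{|u|<k\}$, and let $A=\aop(x,u,\D u)+\Phi(x,u)$. We call $u$ a \emph{renormalized solution} of \eqref{pb} if
\begin{equation}\label{R1}
\int_\Om A\cdot\D\psi\,dx=\int_{\overline\Om}\psi\,d\mu_0
\end{equation}
for every $\psi\in\W\cap L^\infty(\Om)$ that vanishes a.e.\ on $\{|u|>k\}$ for some $k$, and
\begin{equation}\label{R2}
\int_\Om A\cdot\D T_k(u)\,dx\le\int_{\overline\Om}T_k(u)\,d\mu_0+k|\mu_s|(\overline\Om)\qquad\text{for all }k>0.
\end{equation}
It is \emph{conservative} if moreover, for every Lipschitz $\varphi$ and a.e.\ $t\in\R$, the field $A$ is $\mathcal H^{N-1}$-integrable on $\Om\cap\{\varphi=t\}$ and
\begin{equation}\label{R3}
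[A]_\varphi(t)=\mu(\{\varphi>t\}).
\end{equation}
\end{definition}

\begin{remark}
Integrating \eqref{R3} in $t$ gives $\int_\Om A\cdot\D\varphi=\int\varphi\,d\mu$ for every Lipschitz $\varphi$ with $|A||\D\varphi|\in L^1(\Om)$. In particular, a conservative solution is a distributional solution wherever its flux is locally integrable.
\end{remark}

\begin{remark}
Let $\mu=f\in L^1(\Om)$. Then \eqref{R1} is the renormalized equation of \cite[Definition 2.2]{BGM}. That definition requires, in place of \eqref{R2},
\begin{equation}\label{decay}
\lim_{M\to\infty}\frac1M\int_{\{|u|<M\}}\aop(x,u,\D u)\cdot\D u\,dx=0.
\end{equation}
Under the assumptions of \cite{BGM} the two definitions agree. Indeed, \eqref{decay} gives equality in \eqref{R2} by \cite[Section 5]{BGM}, and the converse is part of Theorem \ref{hardy}.

Suppose that $\psi\in\W\cap L^\infty(\Om)$ equals $\ell\sign u$ for large $|u|$, with $\ell\ge0$. Applying \eqref{R1} to $\psi-\ell T_1(u)$ and using \eqref{R2}, we get
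\begin{equation}\label{entropy}
\int_\Om A\cdot\D\psi\,dx\le\int_\Om f\psi\,dx.
\end{equation}
In particular $u$ is an entropy solution.
\end{remark}

\section{A basic estimate for weak solutions}

Assume first that $1<p\le N-1$, and put $\chi=N/(N-p)$. Let $0\le b\in L^{N-1}(\Om)$, $0\le d\in L^{p'}(\Om)$ and $f\in L^1(\Om)$. Suppose that $u\in\W$ and $A\in L^{p'}(\Om)^N$ satisfy
\begin{equation}\label{weak}
\int_\Om A\cdot\D\psi=\int_\Om f\psi\qquad\text{for all }\psi\in\W\cap L^\infty(\Om).
\end{equation}
With $w=|u|$, suppose also that a.e.\ on $\{w>1\}$
\begin{equation}\label{struct}
A\cdot\D u\ge\Lambda^{-1}|\D u|^p-\Lambda(bw)^p,\qquad|A|\le\Lambda\big(|\D u|^{p-1}+(bw)^{p-1}\big)+d.
\end{equation}
Set
\[
g=|f|+d^{p'}+(|\D u|^p+b^p)\one_{\{1<w<2\}}.
\]
Balls are balls of $\R^N$. Integrals and level sets of functions defined on $\Om$ are taken within $\Om$.

\begin{proposition}\label{flux}
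There are $\vp_0\in(0,1)$ and $\sigma,C>0$, depending only on $N,p,\Lambda,\Om$, with the following property. For each ball $B$ of radius $r\le1$ there is an open set $E$, independent of $u,A,f,d$, such that
\begin{equation}\label{content}
\Hc(E)\le C\beta r,\qquad\text{where }\beta=\frac1r\int_{4B\cap\{b>\vp_0/r\}}b^{N-1}.
\end{equation}
If $0\le\vp\le\vp_0$ and
\begin{equation}\label{small}
|4B\cap\{w>1\}|\le\vp^\chi r^N,\qquad\int_{4B}g\le\vp r^{N-p},
\end{equation}
then for all $s\ge2$
\begin{equation}\label{fluxest}
\int_{(2B\setminus E)\cap\{w>s\}}|A|\le C(1+\beta)\,\vp^{\frac N{N-1}}s^{-\sigma}r^{N-p+1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\gamma$ and $\tau>0$ with
\begin{equation}\label{gamma}
\gamma>(p-1)\frac{N-1}{N-p},\qquad\gamma+4\tau=\chi(p-1).
\end{equation}

\noindent{\sl Step 1. A Caccioppoli inequality.}
Let $\theta>0$, $s\ge1$, $L>2$ and $0\le\eta\in\W\cap L^\infty(\Om)$. We claim that
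\begin{multline}\label{cacc}
\int_{\{2<w<L\}}\frac{\eta^p|\D u|^p}{(w+s)^{1+\theta}}\\
\le C_\theta\int_{\{1<w<L\}}(|\D\eta|^p+\eta^pb^p)(w+s)^{p-1-\theta}+C_\theta s^{-\theta}\int\eta^pg.
\end{multline}
Put $Q=T_2(u)-T_1(u)$ and $S(t)=((t+s)^{-\theta}-(L+s)^{-\theta})^+$. The test function $\eta^pQS(w)$ gives
\[
\int\eta^p|Q||S'(w)|A\cdot\D u=p\int\eta^{p-1}QS\,A\cdot\D\eta+\int_{\{1<w<2\}}\eta^pS\,A\cdot\D u-\int f\eta^pQS.
\]
The last two terms are at most $Cs^{-\theta}\int\eta^pg$. By \eqref{struct} and Young's inequality, the first integrand on the right is bounded on $\{1<w<L\}$ by
\[
\frac\theta{2\Lambda}\frac{\eta^p|Q||\D u|^p}{(w+s)^{1+\theta}}+C_\theta(|\D\eta|^p+\eta^pb^p)(w+s)^{p-1-\theta}+Cs^{-\theta}\eta^pd^{p'},
\]
and it vanishes elsewhere. Using \eqref{struct} on the left, we obtain \eqref{cacc}.

\smallskip\noindent{\sl Step 2. Decay of level sets in one ball.}
Let $R,s\ge2$, and let $B'$ be a ball of radius $\rho\le1$ with
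\begin{equation}\label{three}
|2B'\cap\{w>s\}|\le\frac{(2\rho)^N}{R^{\tau}},\quad\int_{2B'}b^p\le\frac{\rho^{N-p}}{R^{p}},\quad\int_{2B'}g\le s^{p-1}\rho^{N-p}.
\end{equation}
We show that, with $C$ independent of $R$,
\begin{equation}\label{onestep}
|B'\cap\{w>Rs\}|\le CR^{-\gamma-3\tau}\rho^N.
\end{equation}
Take $\theta=\tau/\chi$ and
\[
z=\big(1+\min\{\max\{w/s,1\},R\}\big)^{(p-1-\theta)/p}.
\]
Then $z\le2R$, and $z\le2$ on $\{w\le s\}$. Let $\zeta$ be a standard cut-off function for $B'\subset2B'$, and fix $n\ge\max\{2,N/\tau\}$. Apply \eqref{cacc} with $\eta=\zeta^n$ and $L=Rs$, and divide by $s^{p-1-\theta}$. By \eqref{three},
\[
\int\zeta^{np}|\D z|^p\le C\rho^{-p}\int\zeta^{(n-1)p}z^p+C\rho^{N-p}.
\]
Let $X=(\rho^{-N}\int(\zeta^nz)^{\chi p})^{1/\chi}$. The embedding $\W\subset L^{\chi p}(\Om)$ and H\"older's inequality give
\[
X\le C+CR^{p/n}\rho^{-N}\int_{\{w>s\}}(\zeta^nz)^{p(1-1/n)}\le C+CR^{p/n-\tau p/N}X^{1-1/n}.
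\]
Hence $X\le C$. Since $\chi(p-1-\theta)=\gamma+3\tau$, this proves \eqref{onestep}.

\smallskip\noindent{\sl Step 3. Summability on a good set.}
The number $R$ will be fixed below. Define
\[
G=\Big\{x\in3B:\ \int_{B(x,\rho)}b^{N-1}\le\delta_0\rho\ \text{ for all }\rho\le r\Big\}.
\]
By H\"older's inequality we can choose $\delta_0=\delta_0(R)$ so that the second condition in \eqref{three} holds whenever $B'$ is centred in $G$ and $2\rho\le r$. We prove that
\begin{equation}\label{Lgamma}
\int_{G\cap\{w>1\}}w^\gamma\le C\vp^\chi r^N.
\end{equation}

For $s\ge2$, call $B(x,\rho)$ \emph{$s$-heavy} if $x\in G$, $\rho\le r$ and $|B(x,\rho)\cap\{w>s\}|>R^{-\tau}\rho^N$. By \eqref{small}, such a ball has $\rho\le r/10$ if $\vp_0=\vp_0(R)$ is small. Let $O_s$ be the union of the $s$-heavy balls. These sets decrease with $s$. For $R$ large, $O_s$ contains almost every point of $G\cap\{w>s\}$. Vitali's covering lemma gives
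\begin{equation}\label{vit}
|O_s|\le CR^\tau|O_s\cap\{w>s\}|.
\end{equation}

For each centre $x$ of an $s$-heavy ball, let $\rho(x)$ be the supremum of the corresponding radii. Select disjoint balls $B(x_i,\rho(x_i))\subset O_s$ such that the balls $B_i=B(x_i,5\rho(x_i))$ cover $O_s$. The ball $2B_i$ is not $s$-heavy, so $B_i$ satisfies the first two conditions in \eqref{three}. If it also satisfies the third, we use \eqref{onestep}.

The union of the remaining balls $2B_i$ has measure at most $C(s^{1-p}\int_{4B}g)^\chi$. To see this, pass to a disjoint Vitali subfamily, with radii $\rho_i$, and use $\sum\rho_i^N\le(\sum\rho_i^{N-p})^\chi$. Applying \eqref{vit} at the level $Rs$, we obtain
\[
|O_{Rs}|\le C_1R^{-\gamma-2\tau}|O_s|+C_1R^\tau\vp^\chi s^{-\gamma-4\tau}r^N,
\]
where $C_1$ is independent of $R$.

Fix $R$ so large that $C_1R^{-\tau}\le1/2$. For $s_i=2R^i$, the numbers $y_i=s_i^{\gamma+\tau}|O_{s_i}|$ satisfy $y_{i+1}\le y_i/2+C\vp^\chi r^N$. Also $y_0\le C\vp^\chi r^N$, by \eqref{small} and \eqref{vit}. Hence $|G\cap\{w>s\}|\le C\vp^\chi s^{-\gamma-\tau}r^N$ for $s\ge1$, and \eqref{Lgamma} follows.

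\smallskip\noindent{\sl Step 4. The exceptional set and the flux.}
Choose disjoint balls $B(x_i,\rho_i)\subset4B$, $i\ge1$, with $\rho_i\le r$ and $\int_{B(x_i,\rho_i)}b^{N-1}>\delta_0\rho_i$, whose fivefold dilates cover $3B\setminus G$. If $\vp_0$ is small, the set $\{b\le\vp_0/r\}$ contributes at most $\delta_0\rho_i/2$ to each of these integrals. Thus $\sum\rho_i\le C\beta r$, and $E=\bigcup B(x_i,10\rho_i)$ satisfies \eqref{content}.

Let $\zeta_0$ be a standard cut-off function for $2B\subset3B$, and let $1-\zeta_i$ be one for $B(x_i,5\rho_i)\subset B(x_i,10\rho_i)$. The function $\eta=\inf_{i\ge0}\zeta_i$ belongs to $W^{1,N-1}(\R^N)$, equals $1$ on $2B\setminus E$ and vanishes outside $G$. Moreover
\[
\int(|\D\eta|+\eta b)^{N-1}\le C(1+\beta)r.
\]
Put $\ell=\gamma(1-\frac p{N-1})$, so that $0\le\ell<p-1$. Use \eqref{cacc} with $s=1$, $\theta=p-1-\ell$ and $L\to\infty$. Together with \eqref{struct}, H\"older's inequality and \eqref{Lgamma}, it gives
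\begin{align*}
\int_{(2B\setminus E)\cap\{w>2\}}|A|^{p'}w^{\ell-p}&\le C\int_{G\cap\{w>1\}}(|\D\eta|+\eta b)^pw^\ell+C\int_{4B}g\\
&\le C(1+\beta)\vp^{\chi(1-\frac p{N-1})}r^{N-p}.
\end{align*}
In the last step we used $\chi(1-\frac p{N-1})<1$.

The inequality in \eqref{gamma} says exactly that $p\sigma:=\gamma-(p-\ell)(p-1)$ is positive. Therefore
\[
\int_{G\cap\{w>s\}}w^{(p-\ell)(p-1)}\le C\vp^\chi s^{-p\sigma}r^N.
\]
Now \eqref{fluxest} follows from these two bounds by H\"older's inequality, because
\[
\frac\chi{p'}\Big(1-\frac p{N-1}\Big)+\frac\chi p=\frac N{N-1}.\qedhere
\]
\end{proof}

For $p>N-1$, a classical property of Sobolev functions takes the place of Proposition \ref{flux}.

\begin{lemma}\label{sob}
Let $p>N-1$, let $B$ have radius $r$, and let $v\in W^{1,p}(4B)$ and $t>0$. Then $|v-v_{4B}|\le t$ a.e.\ in $2B\setminus E$, for an open set $E$ with
\[
\Hc(E)\le Ct^{-p}r^{p-N+1}\int_{4B}|\D v|^p.
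\]
\end{lemma}

\begin{proof}
For a Lebesgue point $x\in2B$, put $\rho_i=2^{2-i}r$, $B^0=4B$ and $B^i=B(x,\rho_i)$ for $i\ge1$. Poincar\'e's inequality gives
\[
|v(x)-v_{4B}|\le C\sum_i\Big(\rho_i^{p-N}\int_{B^i}|\D v|^p\Big)^{\frac1p}\le C\sup_i\Big(\frac{r^{p-N+1}}{\rho_i}\int_{B^i}|\D v|^p\Big)^{\frac1p}.
\]
If the left side exceeds $t$, then $\rho_i\le Ct^{-p}r^{p-N+1}\int_{B^i}|\D v|^p$ for some $i$. Apply Vitali's lemma to these balls.
\end{proof}

\section{Existence result for conservative solutions}

\begin{theorem}\label{main}
Assume \eqref{ell}--\eqref{comp} and, if $p\le N-1$, also \eqref{extra}. Then problem \eqref{pb} has a conservative renormalized solution $u$ with $\med(u)=0$.
\end{theorem}

\begin{proof}
Steps 1 and 2 construct $u$ as a limit of weak solutions. Steps 3 and 4 show that the energy can concentrate only on a polar set. Steps 5 and 6 verify Definition \ref{def}. We write $b=c^{1/(p-1)}$ and pass to subsequences without relabelling.

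\smallskip\noindent{\sl Step 1. Approximate problems.}
For a finite measure $\nu$ on $\overline\Om$ and $y\in\Om$, let
\[
P_j\nu(y)=\int_{\overline\Om}\frac{\one_{B(x,1/j)}(y)}{|\Om\cap B(x,1/j)|}\,d\nu(x).
\]
These bounded functions have the same total mass as $\nu$ and converge to $\nu$ weakly-$*$ on $\overline\Om$. If $\nu\in L^1(\Om)$, they converge in $L^1(\Om)$.

Suppose that $\nu$ vanishes on polar sets, and that $\psi_j\rightharpoonup\psi$ in $\W$ with $|\psi_j|\le L$. Then
\begin{equation}\label{diffuse}
\int_\Om\psi_jP_j\nu\,dx\to\int_{\overline\Om}\psi\,d\nu.
\end{equation}
For $\psi_j=\psi$ this follows from (F1). In general, extend $\psi_j-\psi$ to $\R^N$ by a fixed extension operator, and let $y_j(x)$ be the mean of $\min\{|\psi_j-\psi|,2L\}$ on $B(x,1/j)$. Then $y_j\rightharpoonup0$ in $W^{1,p}(\R^N)$, and
\[
\Big|\int_\Om(\psi_j-\psi)P_j\nu\Big|\le C\int y_j\,d|\nu|.
\]
By Mazur's lemma and (F1), every subsequence of $(y_j)$ has convex combinations tending to $0$ boundedly $|\nu|$-a.e. So the right side tends to zero, and \eqref{diffuse} follows.

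Put $f_j=P_j\mu$, $\Phi_j=\Phi\min\{1,j/|\Phi|\}$ and
\[
\aop_j(x,s,\xi)=\aop(x,T_j(s),\xi)+j^{-1}|\xi|^{p-2}\xi.
\]
By \cite[Theorem 3.1]{BGM}, a weak solution with null median exists if the principal part is coercive, strictly monotone and of Leray--Lions growth, the convection term is bounded, and the datum is bounded with zero mean. Hence there is $u_j\in\W$ with $\med(u_j)=0$ such that $A_j=\aop_j(x,u_j,\D u_j)+\Phi_j(x,u_j)$ satisfies
\begin{equation}\label{appr}
\int_\Om A_j\cdot\D\psi=\int_\Om f_j\psi\qquad\text{for all }\psi\in\W.
\end{equation}

\smallskip\noindent{\sl Step 2. A priori estimates.}
By Young's inequality,
\begin{equation}\label{lower}
A_j\cdot\D u_j\ge\tfrac\alpha2|\D u_j|^p-Cb^p(1+|u_j|)^p.
\end{equation}
Let $v_j=\sign(u_j)\log(1+|u_j|)$ and $m\ge0$. Testing with $\int_0^{u_j}(1+|t|)^{-p}\one_{\{|t|>m\}}\,dt$ gives
\begin{equation}\label{log}
\int_{\{|u_j|>m\}}|\D v_j|^p\le C\int_{\{|u_j|>m\}}b^p+C(1+m)^{1-p}.
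\end{equation}
Taking $m=0$ and using the Poincar\'e--Wirtinger inequality, we see that $v_j$ is bounded in $\W$. Extend $v_j$ to a bounded sequence in $W^{1,p}(\R^N)$ supported in a fixed ball. We may assume that $v_j\to v$ weakly in $W^{1,p}$, strongly in $L^p$ and a.e.

It follows that $u_j\to u$ a.e., with $u$ finite a.e., and that $T_k(u_j)\rightharpoonup T_k(u)$ in $\W$. Fatou's lemma gives $\med(u)=0$. Moreover, by \eqref{log},
\begin{equation}\label{tail}
\lim_{m\to\infty}\sup_j\int_{\{|u_j|>m\}}(1+b^p+|\D v_j|^p)=0.
\end{equation}
By \eqref{gr}, $A_j\one_{\{|u_j|\le k\}}$ is bounded in $L^{p'}$ for each $k$. So we may also assume that, for every integer $M\ge1$,
\[
|h_M'(u_j)A_j\cdot\D u_j|\,dx\rightharpoonup\pi_M\qquad\text{weakly-$*$ as measures on }\overline\Om.
\]

\smallskip\noindent{\sl Step 3. Regular points.}
If $p>N-1$, set $d=0$. If $p\le N-1$, we may assume $c\ge\Lambda_0$. In that case, for $m\ge1$, the functions $u_j/m$, $A_j/m^{p-1}$, $f_j/m^{p-1}$ and $d/m^{p-1}$ satisfy \eqref{weak} and \eqref{struct}, with $\Lambda$ independent of $j$ and $m$. The corresponding $g$ satisfies
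\begin{equation}\label{gj}
g\le m^{1-p}|f_j|+m^{-p}d^{p'}+(3^p|\D v_j|^p+b^p)\one_{\{|u_j|>m\}}.
\end{equation}

Let $\lambda$ be a weak-$*$ limit of the measures
\[
\lambda_j=|\D v_j|^p\,dx+\big(b^p+b^{\max\{p,N-1\}}+d^{p'}+|f_j|\big)\one_\Om\,dx.
\]
Fix a polar Borel set $Z$ carrying $\mu_s$. For $l\in\mathbb N$, let $\mathcal R_l$ be the set of Lebesgue points $x\in\overline\Om\setminus Z$ of $v$ such that $|v(x)|<l$ and $r^{p-N}\lambda(\overline B(x,r))\to0$. By (F1) and (F2), the set $\overline\Om\setminus\bigcup_l\mathcal R_l$ is polar. With $m=e^{l+2}$, we claim that
\begin{equation}\label{claim}
\pi_M(\mathcal R_l)=0\qquad\text{for }M\ge2m.
\end{equation}

By Egorov's theorem, it suffices to prove $\pi_M(K)=0$ for compact sets $K\subset\mathcal R_l$ on which, as $r\to0$ through dyadic values, $v_{B(x,4r)}\to v(x)$ uniformly and
\[
\omega(r):=\sup_{x\in K}r^{p-N}\lambda(\overline B(x,4r))\to0.
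\]
Cover $K$ by finitely many balls $B_i=B(x_i,r)$, $x_i\in K$, such that the balls $4B_i$ have overlap bounded in terms of $N$. Put $\vp_{ij}=r^{p-N}\lambda_j(4B_i)$. Then $\limsup_j\max_i\vp_{ij}\le\omega(r)$.

Take $r$ small and then $j$ large. Then $|(v_j)_{4B_i}|<l+1$, so $|v_j-(v_j)_{4B_i}|>1$ on $\{|u_j|>m\}$. We obtain sets $E_{ij}$ such that
\begin{equation}\label{local}
\Hc(E_{ij})<\frac r4,\qquad\int_{(2B_i\setminus E_{ij})\cap\{|u_j|>M\}}|A_j|\le C_m\vp_{ij}^{\frac N{N-1}}r^{N-p+1}.
\end{equation}
Indeed, for $p>N-1$ Lemma \ref{sob} with $t=1$ makes the integral zero. For $p\le N-1$, the Sobolev--Poincar\'e inequality gives $|4B_i\cap\{|u_j|>m\}|\le C\vp_{ij}^\chi r^N$. By \eqref{gj}, Proposition \ref{flux} then applies to $u_j/m$, with $\vp=C\vp_{ij}$ and $\beta\le\vp_{ij}$.

By \eqref{local} there is a Borel set $I_{ij}\subset(r,2r)$ with $|I_{ij}|\ge r/2$ such that $\partial B(x_i,t)$ misses $E_{ij}$ for all $t\in I_{ij}$. Define
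\[
\eta_{ij}(x)=\frac{|I_{ij}\cap(|x-x_i|,\infty)|}{|I_{ij}|},\qquad\eta_j=\max_i\eta_{ij}.
\]
We have $|\D\eta_{ij}|\le\frac2r\one_{2B_i\setminus E_{ij}}$ a.e. Since $\sum_i\vp_{ij}r^{N-p}\le C$, it follows that
\begin{equation}\label{cut}
\limsup_j\int_{\{|u_j|>M\}}|A_j||\D\eta_j|\le C_m\,\omega(r)^{\frac1{N-1}}.
\end{equation}
Also $\eta_j=1$ on the open set $\bigcup B_i\supset K$, and $\eta_j\le\zeta_r:=h_{2r}(\dist(\cdot,K))$.

Test \eqref{appr} with $\eta_j\sign(u_j)(1-h_M(u_j))$. The negative part of $A_j\cdot\D u_j$ is controlled by \eqref{lower}, so
\begin{multline*}
\int_\Om\eta_j|h_M'(u_j)A_j\cdot\D u_j|\le\int_{\{|u_j|>M\}}\big(|A_j||\D\eta_j|+C_M\zeta_rb^p\big)\\
+\int_\Om\zeta_r(1-h_M(u_j))P_j|\mu_0|+\int_\Om\zeta_rP_j|\mu_s|.
\end{multline*}
Let $j\to\infty$, using \eqref{cut} and \eqref{diffuse}, and then let $r\to0$. We find
\[
\pi_M(K)\le C_M\int_{K\cap\{|u|\ge M\}}b^p+\int_K(1-h_M(u))\,d|\mu_0|+|\mu_s|(K)=0.
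\]
This proves \eqref{claim}.

\smallskip\noindent{\sl Step 4. The concentration is carried by a polar set.}
Fix an integer $k\ge1$ and put
\begin{gather*}
z_j=T_k(u_j)-T_k(u),\qquad F_j=\aop(x,T_k(u_j),\D T_k(u_j)),\\
D_j=\big(F_j-\aop(x,T_k(u_j),\D T_k(u))\big)\cdot\D z_j\ge0.
\end{gather*}
We may assume that $F_j\rightharpoonup F$ in $L^{p'}$ and $D_j\,dx\rightharpoonup\nu_k$ on $\overline\Om$. Test \eqref{appr} with $\zeta h_M(u_j)z_j$, where $\zeta\ge0$ is Lipschitz and $M>k$. Since $z_j\to0$ a.e.\ and $|z_j|\le2k$, \eqref{diffuse} gives
\[
\limsup_j\int_\Om\zeta h_M(u_j)A_j\cdot\D z_j\le2k\int\zeta\,d(\pi_M+|\mu_s|).
\]
The fields $h_M(u_j)\Phi_j(x,u_j)$ and $\aop(x,T_k(u_j),\D T_k(u))$ converge strongly in $L^{p'}$. In $L^p$, we have $\D z_j\rightharpoonup0$ and $\one_{\{|u_j|>k\}}\D z_j\to0$. The term containing $j^{-1}$ tends to zero. Hence the left side equals $\int\zeta\,d\nu_k$, and
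\begin{equation}\label{nuk}
\nu_k\le2k(\pi_M+|\mu_s|)\qquad\text{for all integers }M>k.
\end{equation}
By \eqref{claim}, $\nu_k$ is carried by a polar set. Let $\zeta_i$ be given by (F3) for the measure $\nu_k+|\mu_s|$.

By the definition of $D_j$, we have $F_j\cdot\D T_k(u_j)-D_j\rightharpoonup F\cdot\D T_k(u)$ weakly in $L^1(\Om)$. So \eqref{mon} gives, for every $\xi\in L^p(\Om)^N$,
\[
0\le\int_\Om\zeta_i\big(F-\aop(x,T_k(u),\xi)\big)\cdot(\D T_k(u)-\xi)+\int\zeta_i\,d\nu_k.
\]
Let $i\to\infty$. Minty's argument then yields $F=\aop(x,T_k(u),\D T_k(u))$. With $A$ as in Definition \ref{def}, we conclude that
\begin{gather}
h(u_j)A_j\rightharpoonup h(u)A\quad\text{in }L^{p'}(\Om)^N\text{ for all }h\in C_c(\R),\label{c1}\\
A_j\cdot\D T_k(u_j)-D_j\rightharpoonup A\cdot\D T_k(u)\quad\text{in }L^1(\Om).\label{c2}
\end{gather}

\smallskip\noindent{\sl Step 5. The renormalized equation.}
Let $\psi\in\W\cap L^\infty(\Om)$ vanish on $\{|u|>k-1\}$. Choose $h\in C_c^1(-k,k)$ equal to $1$ on $[1-k,k-1]$, so that $h(u)\psi=\psi$. Test \eqref{appr} with $h(u_j)\psi\zeta_i$. By \eqref{diffuse}, \eqref{c1} and \eqref{c2},
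\[
\Big|\int_\Om A\cdot\D(\psi\zeta_i)-\int\psi\zeta_i\,d\mu_0\Big|\le\|h\|_{C^1}\|\psi\|_\infty\int\zeta_i\,d(\nu_k+|\mu_s|).
\]
Letting $i\to\infty$ proves \eqref{R1}.

The test function $T_1(u_j)$ gives \eqref{R2} for $k=1$, by \eqref{diffuse}, \eqref{c2} and $D_j\ge0$. For other $k$, apply \eqref{R1} to $T_k(u)-kT_1(u)$.

\smallskip\noindent{\sl Step 6. The conservation law.}
We may assume that $\varphi$ is $1$-Lipschitz. Testing \eqref{appr} with Lipschitz functions of $\varphi$ and using \eqref{coarea}, we get for a.e.\ $t$
\begin{equation}\label{slice}
[A_j]_\varphi(t)=\int_{\{\varphi>t\}}f_j\ \longrightarrow\ \mu(\{\varphi>t\}),
\end{equation}
and the convergence is bounded. Fix $\delta>0$.

Suppose first that $p\le N-1$. Cover $\overline\Om$ by finitely many balls $B_i$ of radius $r$ such that the balls $4B_i$ have bounded overlap. Let $E$ be the union of the corresponding sets from Proposition \ref{flux}. It does not depend on $j$, and for $r$ small
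\[
\Hc(E)\le C\int_{\{b>\vp_0/r\}}b^{N-1}<\delta.
\]
Fix such an $r$. By \eqref{tail} and \eqref{gj}, there is $m$ such that $u_j/m$ satisfies \eqref{small} with $\vp=\vp_0$, for all $i$ and $j$. Hence
\[
\sup_j\int_{\{|u_j|>M\}\setminus E}|A_j|\le C_{r,m}M^{-\sigma}\qquad\text{for }M\ge2m.
\]
Apply \eqref{c1} with $h=h_L-h_M$, use weak lower semicontinuity, and let $L\to\infty$. This gives the same bound for $\int_{\Om\setminus E}(1-h_M(u))|A|$. Therefore $A\in L^1(\Om\setminus E)$, and $A_j\rightharpoonup A$ in that space.

The set $\varphi(E)$ lies in an open set $I$ with $|I|<2\delta$. By the coarea formula, $A$ is integrable on $\Om\cap\{\varphi=t\}$ for a.e.\ $t\notin I$. Using \eqref{coarea} with functions vanishing on $I$, we pass to the limit in \eqref{slice} and obtain \eqref{R3} for a.e.\ $t\notin I$.

Suppose now that $p>N-1$. Apply Lemma \ref{sob} to $v_j$ and $v$ on a ball containing $\Om$. For $M$ large, each of the sets $\{|u_j|>M\}$ and $\{|u|>M\}$ is contained, up to a null set, in a set of content less than $\delta$. Thus $[h_M(u_j)A_j]_\varphi=[A_j]_\varphi$ outside a set of measure $2\delta$, which may depend on $j$. On the other hand, \eqref{appr} gives
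\[
[h_M(u_j)A_j]_\varphi(t)=\int_{\{\varphi>t\}}\big(f_jh_M(u_j)-h_M'(u_j)A_j\cdot\D u_j\big).
\]
These functions are uniformly bounded and have uniformly bounded variation. By Helly's theorem and \eqref{c1}, a subsequence converges a.e.\ to $[h_M(u)A]_\varphi$.

By \eqref{slice} and Fatou's lemma, this limit equals $\mu(\{\varphi>t\})$ outside a set of measure $2\delta$. For $t$ outside another set of measure $2\delta$, the field $A$ coincides with $h_M(u)A$ a.e.\ on $\Om\cap\{\varphi=t\}$ and is integrable there.

Since $\delta$ is arbitrary, $u$ is conservative in both cases.
\end{proof}

\section{Decay of the energy and further remarks}

We now determine how far condition \eqref{decay} can be kept. Consider the assumption
\begin{equation}\label{H}
\int_\Om c|z|^{p-1}|\D z|\le\delta\int_\Om|\D z|^p+C_0\int_\Om|z|^p\qquad\text{for all }z\in\W.
\end{equation}
The coefficients allowed in \cite{BGM} satisfy it for every $\delta>0$, as one sees by splitting $c$ into a bounded part and a part of small norm. Related thresholds are known for the Dirichlet problem with Marcinkiewicz coefficients \cite{Bu} and, when $p=2$, for form-bounded drifts; see \cite{K}.

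\begin{theorem}\label{hardy}
Assume \eqref{ell}--\eqref{comp} with $\mu=f\in L^1(\Om)$, and \eqref{H} with $\delta<\alpha(p')^{p-1}$. Then \eqref{pb} has a renormalized solution with null median, and every renormalized solution satisfies \eqref{decay}.
\end{theorem}

\begin{proof}
Let $u$ be a renormalized solution and $w=|u|$. Choose $\theta\in(0,1)$ so that $\kappa=(p-1+\theta)/p$ satisfies $\kappa^{p-1}\delta<\alpha$. For $1\le R<M$, put
\[
\omega(t)=\frac1t\min\Big\{\frac tM,\frac Mt\Big\}^\theta,\qquad z_0=\frac{R\,\omega(R)^{1/p}}\kappa.
\]
With $\bar w=\min\{\max\{w,R\},2M\}$, let
\[
\psi=\sign(u)\int_R^{\bar w}\omega,\qquad z=\int_R^{\bar w}\omega^{1/p}.
\]
Since $(t\omega^{1/p})'\le\kappa\omega^{1/p}$, we have $w\,\omega(w)^{1/p}\le\kappa(z+z_0)$ on $\{R<w<2M\}$. Hence
\[
\int_\Om|\Phi(x,u)||\D\psi|\le\big(\kappa(1+1/R)\big)^{p-1}\int_\Om c\,(z+z_0)^{p-1}|\D z|.
\]
Apply \eqref{H} to $z+z_0$. When $|\{w>R\}|\le|\Om|/2$, the Sobolev--Poincar\'e inequality gives $\|z\|_p\le C|\{w>R\}|^{1/N}\|\D z\|_p$. So we can fix $R$, independently of $M$, such that
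\[
\int_\Om|\Phi(x,u)||\D\psi|\le\alpha'\|\D z\|_p^p+Cz_0^p\qquad\text{with }\alpha'<\alpha.
\]

Next, $\aop\cdot\D\psi\ge\alpha|\D z|^p$ and $|\psi|\le\frac2\theta\min\{1,w/M\}^\theta$. Also $\omega\ge1/(4M)$ on $(0,2M)$, and $z_0^p=C_RM^{-\theta}$. Thus \eqref{entropy} yields
\begin{equation}\label{dec}
\frac1M\int_{\{R<w<2M\}}\big(\aop\cdot\D u+|\Phi||\D u|\big)\le C\int_\Om|f|\min\Big\{1,\frac wM\Big\}^\theta+\frac{C_R}{M^\theta}.
\end{equation}
This proves \eqref{decay}.

For existence we return to the proof of Theorem \ref{main}. Steps 1 and 2 and inequality \eqref{nuk} do not use \eqref{extra}. Estimate \eqref{dec} holds for the approximate problems, with $R$ and the constants independent of $j$ by \eqref{tail}. Since $f_j\to f$ in $L^1(\Om)$, it follows that $\pi_M(\overline\Om)\to0$ as $M\to\infty$. By \eqref{nuk}, $\nu_k=0$. The rest of Step 4, and Step 5, apply unchanged.
\end{proof}

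The constant $\alpha(p')^{p-1}$ cannot be increased. This is shown by the usual Hardy field (compare \cite{BO}).

\begin{example}\label{hardyex}
Let $p<N$, $\Om=B(0,1)$, $f=0$, $\gamma=\frac{N-p}{p-1}$, and
\[
\aop=|\xi|^{p-2}\xi,\qquad\Phi(x,s)=\big(\gamma(1+s)^+\big)^{p-1}\frac x{|x|^p}.
\]
Here $c=(\gamma/|x|)^{p-1}$ lies in weak $L^{N/(p-1)}$. Hardy's inequality
\[
\gamma\big\|z/|x|\big\|_p\le p'\|\D z\|_p+C\|z\|_p
\]
gives \eqref{H} for every $\delta>(p')^{p-1}$. We claim that no function $u$ with null median satisfies both \eqref{R1} and \eqref{decay}.

Suppose that $u$ does. Put $U=1+u$, $U_0=|x|^{-\gamma}$ and $y=U^+/U_0$. On $\{U>0\}$,
\[
U_0\,A\cdot\D y=\big(|\D U|^{p-2}\D U-|y\D U_0|^{p-2}y\D U_0\big)\cdot(\D U-y\D U_0)\ge0,
\]
with equality only where $\D y=0$. Take $\psi=h_M(u)T_k(y)$ in \eqref{R1}. The inequalities of Hardy and Poincar\'e--Wirtinger give
\[
\int_\Om h_M(u)A\cdot\D T_k(y)\le\frac{Ck}M\big(1+\|\D T_{2M}(u)\|_p^p\big),
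\]
and the right side tends to $0$ by \eqref{decay}. So $y$ is a constant, which is positive because $\med(u)=0$. But for $u=yU_0-1$ the limit in \eqref{decay} equals $(y\gamma)^{p-1}\mathcal H^{N-1}(\partial\Om)>0$, a contradiction.

On the other hand, $u=2^{-\gamma/N}U_0-1$ has null median and $A=0$. It is therefore a conservative renormalized solution.
\end{example}

\section{Optimality of the exponent}

For $p\ge N-1$ the exponent in \eqref{exp} is $p'$. Below it, the term $\Phi(x,u)\cdot\D\psi$ in \eqref{R1} need not be integrable. In the remaining range we have the following result.

\begin{theorem}
Let $1<p<N-1$, $\Om=(-2,2)^N$, $\aop=|\xi|^{p-2}\xi$ and $\mu=0$. There is a field $\mathbf c$, with $|\mathbf c|$ in weak $L^{(N-1)/(p-1)}(\Om)$, such that problem \eqref{pb} with $\Phi(x,s)=\mathbf c(x)((1+s)^+)^{p-1}$ has no conservative renormalized solution with null median.

More precisely, let $u$ be any renormalized solution with null median, and put $\Sigma_t=\Om\cap\{x_N=t\}$. Then for a.e.\ $t\in(-1,1)$
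\begin{equation}\label{fail}
\int_{\Sigma_t}|A|\,d\mathcal H^{N-1}=\infty,\qquad\limsup_{M\to\infty}\int_{\Sigma_t\cap\{|u|<M\}}A\cdot e_N\,d\mathcal H^{N-1}<0.
\end{equation}
Thus \eqref{R3} fails even when it is read as a limit of truncated fluxes.
\end{theorem}

\begin{proof}
{\sl Step 1. The field.}
Write $n=N-1\ge2$ and $x=(x',x_N)$. For $j\ge1$, let $\rho_j=4^{-2^j}$ and $r_j=|x'-2^{-j}e_1|$. The cylinders $D_j=\Om\cap\{r_j<\rho_j\}$ are disjoint and fill less than half of $\Om$. With $\gamma=2n/(p-1)$, put
\[
V_j=\gamma\log^+\frac{\rho_j}{\max\{r_j,\rho_j^5\}},\qquad V=\sum_jV_j.
\]
Take $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Take $g_j\in C_c^\infty(\rho_j^5,\rho_j^2)$ equal to $1$ on $[2\rho_j^5,\rho_j^2/2]$, with $0\le g_j\le1$ and $|g_j'(r)|\le C/r$. The field
\[
J_j=r_j^{1-n}\big(\phi(x_N)g_j'(r_j)e_N-\phi'(x_N)g_j(r_j)\D r_j\big)
\]
is smooth, divergence free and compactly supported in $D_j$. On its support, $|J_j|\le Cr_j^{-n}\le Ce^{(p-1)V_j}$. Define
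\[
\mathbf c=\sum_j\big(e^{-(p-1)V_j}J_j-|\D V_j|^{p-2}\D V_j\big).
\]
Then $|\mathbf c|\le C_1r_j^{1-p}$ on each set $\{\rho_j^5<r_j<\rho_j\}$, and $\mathbf c=0$ a.e.\ elsewhere. Since $\rho_{j+1}=\rho_j^2$,
\[
|\{|\mathbf c|>C_1t^{1-p}\}|\le C\sum_{\rho_j^5<t}\min\{\rho_j,t\}^n\le Ct^n.
\]
So $|\mathbf c|$ is in weak $L^{n/(p-1)}$. In particular it is in $L^{p'}(\Om)$.

\smallskip\noindent{\sl Step 2. The only candidate is $u=e^V-1$.}
Let $u$ be a renormalized solution with null median. Put $W=\log\max\{1+u,e^{-1}\}$ and
\[
\psi_i=T_1\Big(W-\sum_{j\le i}V_j\Big),\qquad\Om_i=\Om\setminus\bigcup_{j>i}D_j.
\]
By \eqref{entropy}, $\int_\Om A\cdot\D\psi_i\le0$. Where $|\psi_i|<1$, we have
\[
A=e^{(p-1)W}(|\D W|^{p-2}\D W+\mathbf c).
\]
For $j\le i$, the term containing $J_j$ contributes $\frac1{p-1}\int J_j\cdot\D e^{(p-1)\psi_i}=0$. On $\Om\setminus\Om_i$ we have $\psi_i=T_1(W)$, and so $A\cdot\D\psi_i\ge-C|\mathbf c|^{p'}$. Therefore
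\begin{multline*}
\int_{\Om_i\cap\{|W-V|<1\}}e^{(p-1)W}\big(|\D W|^{p-2}\D W-|\D V|^{p-2}\D V\big)\cdot\D(W-V)\\
\le C\int_{\Om\setminus\Om_i}|\mathbf c|^{p'}.
\end{multline*}
Let $i\to\infty$. The function $T_1(W-V)$ is locally in $W^{1,p}$ on the connected set $\Om\setminus\{x'=0\}$ and has zero gradient, so it is constant. Outside the cylinders it has the sign of $u$. Since $\med(u)=0$, the constant is zero. Hence $u=e^V-1$ and $A=\sum_jJ_j$.

\smallskip\noindent{\sl Step 3. The flux.}
Let $|t|<1$, and let $s_n$ be the area of the unit sphere of $\R^n$. Each $J_j$ contributes at least $2s_n$ to $\int_{\Sigma_t}|A|$, so this integral is infinite. With $\kappa=(1+M)^{-1/\gamma}$,
\[
\int_{\Sigma_t\cap\{u<M\}}A\cdot e_N\,d\mathcal H^{N-1}=-s_n\sum_jg_j(\kappa\rho_j).
\]
We have $g_j(\kappa\rho_j)=1$ when $\kappa\in[2\rho_j^4,\rho_j/2]$, and these intervals cover $(0,\rho_1/2]$. So the right side is at most $-s_n$ for all large $M$. This proves \eqref{fail}.
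\end{proof}

\end{document}
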